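\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\hiso}{h_{\mathrm{iso}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\mathsf v}

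\begin{document}

\title[Cheeger rigidity without cocompactness]{Cheeger Constant Rigidity without Cocompactness,\\ and Its Failure in Dimensions Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^m$ be a Cartan--Hadamard manifold with $\sec\le-1$, so that $\hiso(X)\ge m-1$. If the curvature is bounded below, or if $m\le3$, we prove that equality holds exactly when $X$ contains arbitrarily large almost hyperbolic balls. For every $m\ge4$ this fails without the lower bound: equality can hold while the scalar curvature stays below any prescribed constant. For universal covers of closed manifolds we prove a stability estimate of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^m,g)$, $m\ge2$, be a Cartan--Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive curvature. We assume throughout that $\sec\le-1$. For $1\le p<\infty$ put
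\[
 \hiso(X)=\inf_{\Omega\Subset X}\frac{\area(\partial\Omega)}{\vol(\Omega)},
 \qquad
 \lambda_{1,p}(X)=\inf_{0\ne u\in C_c^\infty(X)}\frac{\int_X|\nabla u|^p}{\int_X|u|^p}.
\]
Then $\lambda_{1,1}=\hiso$, and the inequalities of Cheeger and Yau give
\begin{equation}\label{eq:yau}
 p\,\lambda_{1,p}(X)^{1/p}\ \ge\ \hiso(X)\ \ge\ m-1,
\end{equation}
with equality throughout on $\Hh^m=\Hh^m(-1)$ (see \cite{Yau} and \cite[Section~7]{JWZ}). For $p=2$ the resulting bound is McKean's \cite{McKean}.

Jin, Wang and Zhu proved that if $X$ covers a closed manifold and $\hiso(X)=m-1$, then $X$ is isometric to $\Hh^m$ (see \cite[Theorem~1.1]{JWZ}). Without a group action one cannot expect this conclusion, because a sequence of larger and larger hyperbolic balls in $X$ already forces equality. We ask whether such balls, up to small errors, are the only cause of equality.

Let $V(R)$ be the volume of a ball of radius $R$ in $\Hh^m$, and set
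\[
 \sigma=-\Scal-m(m-1),\qquad
 \cE(R)=\inf_{x\in X}\int_{B(x,R)}\sigma\,dV .
\]
The function $\sigma$ is nonnegative. It vanishes at a point exactly when all sectional curvatures there equal $-1$.

\begin{theorem}\label{thm:main}
Let $X^m$, $m\ge2$, be a Cartan--Hadamard manifold with $\sec\le-1$. Suppose that the sectional curvature is bounded below, or that $m\le3$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\hiso(X)=m-1$;
\item $\lambda_{1,p}(X)=((m-1)/p)^p$ for some, equivalently for every, $p\in(1,\infty)$;
\item $\cE(R)=0$ for every $R>0$;
\item $\inf_{x\in X}\vol B(x,R)=V(R)$ for every $R>0$.
\end{enumerate}
\end{theorem}

If $X$ covers a closed manifold, then (iii) gives $\sigma\equiv0$, which is the theorem of \cite{JWZ}. It is natural to expect Theorem~\ref{thm:main} to hold in all dimensions under the sole assumption $\sec\le-1$, as \eqref{eq:yau} does. This is false in every remaining dimension.

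\begin{theorem}\label{thm:example}
For every $m\ge4$ and $\Lambda>m(m-1)$ there is a smooth Cartan--Hadamard manifold $X^m$ with
\[
 \sec\le-1,\qquad \Scal\le-\Lambda,\qquad \hiso(X)=m-1,
\]
and with $\lambda_{1,p}(X)=((m-1)/p)^p$ for all $p\in(1,\infty)$. It satisfies neither \textup{(iii)} nor \textup{(iv)}.
\end{theorem}

In the cocompact case our method gives a quantitative form of the rigidity.

\begin{theorem}\label{thm:stable}
Let $M^m$, $m\ge2$, be a closed connected Riemannian manifold with $-A^2\le\sec\le-1$ and diameter at most $d$. There is $c=c(m,A,d)>0$ such that
\[
 \hiso(\widetilde M)\ \ge\ m-1+c\int_M\bigl(-\Scal-m(m-1)\bigr)\,dV .
\]
\end{theorem}

The linear order is optimal. For a hyperbolic metric $g$ and the rescaled metrics $(1+t)^{-1}g$, both $\hiso-(m-1)$ and the integral are comparable to $t$ as $t\downarrow0$. We do not know whether the dependence of $c$ on $A$ is necessary.

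\subsection*{Relation with earlier work}

For universal covers of closed manifolds, Jin and Zhu first proved rigidity under (ii) (see \cite{JZ}), and \cite{JWZ} weakened the hypothesis to (i). Both papers pass to a limiting measure on a compact foliated space and study its support. We keep the defect identity of \cite{JWZ}, in the form of Lemma~\ref{lem:defect}, but use no limiting measures and no dynamics.

A related question is when a Cartan--Hadamard manifold has positive Cheeger constant. Peteranderl proved linear filling inequalities at and above the asymptotic rank for CAT(0) spaces of finite asymptotic Nagata dimension (see \cite{Pet}). By a theorem of J{\o}rgensen and Lang \cite{JL}, this covers Cartan--Hadamard $3$-manifolds. Stadler showed that the dimension hypothesis cannot be dropped, using cones over closed hyperbolic surfaces of large systole (see \cite{Sta}). The mechanism in Theorem~\ref{thm:example} is of the same kind: a cone over a strongly curved surface. Stadler's spaces are singular at the cone points, and our main task is to produce such cones inside smooth manifolds of a fixed dimension. The slowly varying warped products used for this follow a technique of Farrell--Jones \cite{FJ} and Ontaneda \cite{Ont}.

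\subsection*{Proof strategy}

Section~\ref{sec:defect} collects identities for a distance function $r$ and compares (iii) with (iv). The defect $D=\Delta r-(m-1)$ controls the curvature of planes containing $\nabla r$. The difficulty lies in the planes tangent to the distance spheres.

Section~\ref{sec:pinched} treats them under a lower curvature bound. We find a large ball on which $D$ is small, and then use that the Einstein tensor is divergence free. Section~\ref{sec:low} treats $m\le3$, where the planarity of the distance spheres replaces the lower bound. Theorems~\ref{thm:main} and~\ref{thm:stable} are proved in Section~\ref{sec:proof}.

Section~\ref{sec:doubling} shows that a totally geodesic surface in a $3$-manifold can be doubled by an almost monotone deformation of the metric, under a universal upper curvature bound. Iteration gives strongly curved surfaces with very short boundary relative to their area. Section~\ref{sec:example} uses the deformation parameter as a fourth coordinate and proves Theorem~\ref{thm:example}. It relies on an extension lemma from Appendix~\ref{sec:extension}.

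\section{Distance comparison and the Yau defect}\label{sec:defect}

\subsection{Radial identities}

Define
\[
 \cP=-\Ric-(m-1)g,\qquad \cG=\tfrac12\sigma g-\cP .
\]
For a unit vector $v$, the number $\cP(v,v)$ is the sum of $-\sec-1$ over the coordinate planes containing $v$ in an orthonormal basis that includes $v$. The number $\cG(v,v)$ is the sum over the other coordinate planes. Thus $\cP,\cG\ge0$ and $\tr\cP=\sigma$. Also $\diver\cG=0$, because $\cG$ differs from the Einstein tensor by a constant multiple of $g$.

Fix $o\in X$. On $X\setminus\{o\}$ put $r=d(o,\cdot)$, $N=\nabla r$, and
\begin{gather*}
 U=\nabla^2r-(g-dr\otimes dr),\qquad D=\tr U,\qquad q=D^2-|U|^2,\\
 \rho=\cP(N,N),\qquad \kappa=\cG(N,N).
\end{gather*}
Hessian comparison gives $U\ge0$. So $D,q,\rho,\kappa$ are nonnegative, and $\sigma=2(\rho+\kappa)$.

The Riccati equation reads $\partial_rD=\rho-2D-|U|^2$. Hence $\diver(DN)=\rho+q+(m-3)D$. It follows that
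\begin{equation}\label{eq:radial}
 \int\eta\,(\rho+q)\,dV\le\int\bigl(\eta+|\partial_r\eta|\bigr)D\,dV
\end{equation}
for every bounded $\eta\ge0$ with compact support in $X\setminus\{o\}$ that is Lipschitz along the rays from $o$. Since $\tr\cG-\kappa=(m-3)\kappa+(m-2)\rho$, we also have
\begin{equation}\label{eq:einstein}
 \diver\bigl(\cG(N,\cdot)\bigr)=\langle\cG,\nabla^2r\rangle
 =(m-3)\kappa+(m-2)\rho+\langle\cG,U\rangle .
\end{equation}

In polar coordinates $(y,r)\in S^{m-1}\times(0,\infty)$ write $dV=\Theta\,dy\,dr$. Then
\begin{equation}\label{eq:theta}
 \partial_r\Theta=(m-1+D)\Theta .
\end{equation}
Let $\psi_t$ be the flow of $N$. For $t\ge0$ it stretches vectors orthogonal to $N$ by at least $e^t$, and its Jacobian is at least $e^{(m-1)t}$. In particular, radial projection of $\{r\ge r_0+t\}$ to the sphere $\{r=r_0\}$ multiplies lengths by at most $e^{-t}$. If $\sec\ge-A^2$, then $\nabla^2r\le(A+1)g$ and $|d\psi_t|\le e^{(A+1)t}$ on $\{r\ge1\}$.

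\subsection{The defect identity}

For smooth $f$ put $\delta_f=|\nabla f|+\partial_rf\ge0$. The next lemma is the functional form of \cite[Lemma~2.2]{JWZ}.

\begin{lemma}\label{lem:defect}
If $\hiso(X)<m-1+\varepsilon$, there is $0\le f\in C_c^\infty(X)$ with $\int f=1$ and $\int|\nabla f|\le m-1+\varepsilon$. For every $o\notin\supp f$ it satisfies
\[
 \int_X\delta_f\,dV+\int_XfD\,dV\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Obtain $f$ by smoothing and normalizing the indicator function of an almost optimal domain. Since $\int\partial_rf=-\int f\Delta r$, the left side equals $\int|\nabla f|-(m-1)$.
\end{proof}

\subsection{Volume excess and scalar curvature}

Put $\ve(x,R)=\vol B(x,R)-V(R)\ge0$.

\begin{lemma}\label{lem:volume}
Consider the conditions of Theorem~\ref{thm:main} on an arbitrary Cartan--Hadamard manifold with $\sec\le-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Condition \textup{(iv)} implies \textup{(iii)}, and it implies $\lambda_{1,p}(X)=((m-1)/p)^p$ for all $p\ge1$.
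\item If the curvature is bounded below or $m\le3$, then \textup{(iii)} implies \textup{(iv)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_x\colon X\to\Hh^m$ identify normal coordinates at $x$ with normal coordinates in $\Hh^m$. This diffeomorphism is $1$-Lipschitz by Rauch comparison, and the integral of $1-\operatorname{Jac}F_x$ over $B(x,R)$ is $\ve(x,R)$. If $u\in C_c^\infty(\Hh^m)$ is supported in the central ball of radius $R$, then
\[
 \int_X|u\circ F_x|^p\ge\int_{\Hh^m}|u|^p,\qquad
 \int_X|\nabla(u\circ F_x)|^p\le\int_{\Hh^m}|\nabla u|^p+\|\nabla u\|_\infty^p\,\ve(x,R).
\]
With \eqref{eq:yau}, this proves the claim about $\lambda_{1,p}$. Since $F_x(B(y,t))$ lies in a hyperbolic ball of radius $t$, we also get
\begin{equation}\label{eq:shift}
 \ve(y,t)\le\ve\bigl(x,t+d(x,y)\bigr).
\end{equation}

Take $o=y$ and let $z(t)=\partial_t\ve(y,t)$ be the area excess of $\partial B(y,t)$. Then $z(0)=z'(0)=0$. We have
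\begin{equation}\label{eq:second}
 \partial_r^2\Theta=\bigl((\Delta r)^2-|\nabla^2r|^2+m-1+\rho\bigr)\Theta .
\end{equation}
The principal curvatures of the spheres are at least $\coth r$, and $\Theta\ge\sinh^{m-1}r$. Therefore $z''(t)\ge\int_{\partial B(y,t)}\rho\ge0$, and
\[
 \int_{B(y,1)}\cP(\nabla d_y,\nabla d_y)\,dV\le z'(1)\le z(2)\le\ve(y,3),
\]
where $d_y=d(y,\cdot)$. Integrate this over $y\in B(x,R+1)$. For fixed $w\in B(x,R)$, polar coordinates at $w$ show that the integral of $\cP_w(\nabla d_y,\nabla d_y)$ over $y\in B(w,1)$ is at least $c_m\sigma(w)$. By \eqref{eq:shift},
\[
 c_m\int_{B(x,R)}\sigma\le\bigl(V(R+1)+\ve(x,R+4)\bigr)\,\ve(x,R+4).
\]
So (iv) implies (iii).

(b) Take $o=x$, and first assume $\sec\ge-A^2$. The Riccati equation gives $\partial_r(\Delta r-(m-1)\coth r)\le\rho$. Hence $\log(\Theta/\sinh^{m-1}r)\le R\int_0^R\rho\,dr$ along each ray, for $r\le R$. As $\rho$ is bounded, for every $\tau\in(0,1)$ we get
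\[
 \ve(x,R)\le C\int_{S^{m-1}}\int_0^R\rho\,dr\,dy\le C\tau+C\tau^{1-m}\int_{B(x,R)}\sigma ,
\]
with $C=C(m,A,R)$. This proves (iv).

Now let $m\le3$, and let $a(t)=\area\partial B(x,t)$. For $m=2$, \eqref{eq:second} gives $a''=a+\int_{\partial B(x,t)}\rho$. For $m=3$, the Gauss equation and Gauss--Bonnet turn \eqref{eq:second} into $a''=8\pi+4a+\int_{\partial B(x,t)}(2\kappa+\rho)$. In both cases the area excess satisfies $z''\le(m-1)^2z+\int_{\partial B(x,t)}\sigma$. Thus $\ve(x,R)\le C(R)\int_{B(x,R)}\sigma$.
\end{proof}

\section{Localization under a lower curvature bound}\label{sec:pinched}

In this section $-A^2\le\sec\le-1$.

\subsection{A ball with small defect}

An almost minimizing function is almost nonincreasing along every curve that moves outward at a definite rate. This lets us pass from the weighted integral in Lemma~\ref{lem:defect} to a whole ball.

\begin{lemma}\label{lem:ball}
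Let $L\ge1$ and $\hiso(X)<m-1+\varepsilon$. There are $o,z\in X$ with $d(o,z)\ge L+1$ and
\[
 \int_{B(z,L)}D\,dV\le C(m,A,L)\,\varepsilon .
\]
\end{lemma}

\begin{proof}
All constants depend only on $m,A,L$. Put $b=L+1$. Take $f$ from Lemma~\ref{lem:defect} and $o$ at distance at least $10b$ from $\supp f$. Consider the pairs $(y,v)$, with $v\in T_yX$ and $|v|\le L$, for which $f(\psi_b(\exp_yv))>0$. The curve
\[
 \gamma(s)=\psi_{bs}\bigl(\exp_y(sv)\bigr),\qquad 0\le s\le1,
\]
stays in $\{r\ge8b\}$. It satisfies $\langle\gamma',N\rangle\ge b-L=1$ and $|\gamma'|\le C_1$.

Suppose $\langle\nabla f,\gamma'\rangle>0$ at some point, and put $n=-\nabla f/|\nabla f|$. Then $\langle N-n,\gamma'\rangle>1$, so $|N-n|>1/C_1$. Since $\delta_f=\frac12|\nabla f||N-n|^2$, we conclude that $\langle\nabla f,\gamma'\rangle\le2C_1^3\delta_f$ everywhere on $\gamma$. Hence
\[
 f\bigl(\psi_b(\exp_yv)\bigr)\le f(y)+C\int_0^1\delta_f(\gamma(s))\,ds .
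\]

Multiply by $D(y)$, which is bounded, and integrate over these pairs with respect to the Liouville measure $dV(y)\,dv$. This measure is invariant under the geodesic flow, and $\psi_{bs}$ has Jacobian at least $1$. So the right side contributes at most $C\int fD+C\int\delta_f\le C\varepsilon$. By the same invariance, the left side contributes
\[
 \int_Xf(\psi_bz)\int_{|v|\le L}D(\exp_zv)\,dv\,dV(z)
 \ \ge\ c\int_Xf(\psi_bz)\Bigl(\int_{B(z,L)}D\Bigr)dV(z).
\]
The Jacobian of $\psi_b$ is bounded on $\{r\ge1\}$, so $\int f\circ\psi_b\ge c$. Therefore some $z$ with $f(\psi_bz)>0$ has the required properties.
\end{proof}

\subsection{The tangential curvature}

\begin{lemma}\label{lem:tangential}
Let $R>0$, $T\ge3R+4$ and $d(o,z)\ge T+4$. Then
\[
 \cE(R)\le Ce^{-T}\Bigl(\int_{B(z,2)}\sigma+\int_{B(z,T+3)}D\Bigr),\qquad C=C(m,A,R).
\]
\end{lemma}

\begin{proof}
Put $t=r-r(z)$, and let $\pi$ be the radial projection to the sphere $\{t=0\}$. On $\{t\ge0\}$ define $\zeta=\max\{0,1-d(\pi(\cdot),z)\}$. Then $\partial_r\zeta=0$ and $|\nabla\zeta|\le1$. Let $w(t)$ be the piecewise linear function that equals $1$ on $[1,T]$ and $0$ outside $(0,T+1)$. Set
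\[
 \varphi=\zeta^2e^{-(m-2)t}w(t).
\]
This function is at most $1$ and vanishes outside $B(z,T+2)$.

Multiply \eqref{eq:einstein} by $\varphi$ and integrate by parts. We have $-\partial_r\varphi=(m-2)\varphi-\zeta^2e^{-(m-2)t}w'$ and $\cG(\nabla\zeta,N)=-\cP(\nabla\zeta,N)$. Thus
\begin{align*}
 \int\varphi\kappa={}&\int\zeta^2e^{-(m-2)t}w'\kappa
 -2\int\zeta e^{-(m-2)t}w\,\cP(\nabla\zeta,N)\\
 &+\int\varphi\bigl((m-2)\rho+\langle\cG,U\rangle\bigr).
\end{align*}
The first integral on the right is at most $\frac12\int_{B(z,2)}\sigma$. Since $\cP\ge0$, we have $2\zeta|\cP(\nabla\zeta,N)|\le2\zeta\sqrt{\sigma\rho}\le\frac14\zeta^2\sigma+4\rho$. Also $\langle\cG,U\rangle\le CD$. Substitute $\kappa=\frac12\sigma-\rho$, and estimate $\int_{B(z,T+2)}\rho$ by \eqref{eq:radial}. This gives
\begin{equation}\label{eq:weighted}
 \int\varphi\sigma\le2\int_{B(z,2)}\sigma+C\int_{B(z,T+3)}D .
\end{equation}

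Let $Z=\psi_{T-R-1}(B(z,1/8))$, so that $\vol Z\ge ce^{(m-1)T}$. For $y\in Z$ we have $d(\pi(y),z)\le1/4$, and $B(y,R)\subset\{R+2\le t\le T\}$. On this ball $\pi$ differs from $\pi(y)$ by at most $Re^{-R-2}\le1/4$. Hence $\varphi\ge\frac14e^{-(m-2)T}$ on $B(y,R)$. Balls of radius $R$ have bounded volume, so Fubini's theorem gives
\[
 \cE(R)\vol Z\le\int_Z\int_{B(y,R)}\sigma\le Ce^{(m-2)T}\int\varphi\sigma .
\]
Now apply \eqref{eq:weighted}.
\end{proof}

Combine the two lemmas with $L=T+3$, and let $\varepsilon$ decrease to $\hiso(X)-(m-1)$.

\begin{proposition}\label{prop:pinched}
For $R>0$ and $T\ge3R+4$,
\[
 \cE(R)\le Ce^{-T}\sup_{z\in X}\int_{B(z,2)}\sigma+C'\bigl(\hiso(X)-(m-1)\bigr),
\]
where $C=C(m,A,R)$ and $C'=C'(m,A,R,T)$.
\end{proposition}

\section{Distance spheres in dimensions two and three}\label{sec:low}

No lower curvature bound is assumed in this section.

\subsection{Interior parallels}

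Let $\Omega$ be a smooth domain, possibly disconnected, in a Riemannian $2$-sphere with Gauss curvature $K$. Suppose that $\partial\Omega$ consists of $b\ge1$ curves of total length $L$. Put $\Omega^v=\{y\in\Omega:\dist(y,\partial\Omega)>v\}$. The Fiala--Hartman inequality states that, for almost every $v>0$,
\[
 \operatorname{length}(\partial\Omega^v)\le L+\int_0^v\Bigl(\int_{\Omega^w}K-2\pi\chi(\Omega^w)\Bigr)dw
\]
(see \cite{Har} and \cite[Chapter~4]{SST}). The complement of $\Omega^w$ has at most $b$ components, so $\chi(\Omega^w)\ge-b$. Integrating in $v$, and separately letting $v\to1$, we obtain
\begin{align}
 \area(\Omega\setminus\Omega^v)&\le vL+v^2\Bigl(2\pi b+\int_\Omega K^+\Bigr),\label{eq:FH1}\\
 \int_{\Omega^1}K^-&\le L+2\pi b+\int_\Omega K^+.\label{eq:FH2}
\end{align}
If $\Omega$ is the whole sphere, we put $\Omega^v=\Omega$. Then \eqref{eq:FH2} still holds, by Gauss--Bonnet.

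\subsection{A gap estimate}

\begin{proposition}\label{prop:low}
If $m\in\{2,3\}$ and $R>0$, then
\[
 \hiso(X)\ge m-1+c(R)\min\{1,\cE(R)\}^2,\qquad c(R)>0 .
\]
\end{proposition}

\begin{proof}
We may assume $\cE(R)>0$ and $\hiso(X)<m-1+\varepsilon$ with $\varepsilon<1$. Constants depend only on $R$. Put $T=2R+4$. Take $f$ from Lemma~\ref{lem:defect} and $o$ at distance at least $T+1$ from $\supp f$.

\smallskip\noindent\emph{Step 1: a set of directions with small defect.}
For $u-T\le r\le u$ we have $f(y,u)\le f(y,r)+\int_r^u\delta_f(y,r')\,dr'$. By \eqref{eq:theta}, $\int_{r'-T}^{r'}D\Theta\,dr\le\Theta(y,r')$. Fubini's theorem gives
\[
 \iint f(y,u)\Bigl(\int_{u-T}^uD\Theta\,dr\Bigr)dy\,du\le T\int fD+T\int\delta_f\le T\varepsilon .
\]
The part $\nabla^\top f$ of the gradient tangent to the spheres satisfies $|\nabla^\top f|^2\le2|\nabla f|\delta_f$. Hence $\int|\nabla^\top f|\le\sqrt{6\varepsilon}$.

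Apply the coarea formula on each sphere and use $\int f=1$. We find a radius $u$ and a nonempty regular superlevel set $E\subset S^{m-1}$ of $f(\cdot,u)$ with the following property. Use $t=r-u+T$ as radial coordinate, and write $|\cdot|_t$ for area on level $t$. Let $L$ be the measure of $\partial E$ on level $T$, and put $\mathfrak a=|E|_T$. Then
\[
 L+\int_{E\times[0,T]}D\,dV\le\eta\mathfrak a,\qquad \eta=C\sqrt\varepsilon .
\]
For $m=2$, areas are lengths and $L$ counts boundary points. By \eqref{eq:theta}, $|E|_0\ge(e^{-(m-1)T}-\eta)\mathfrak a$.

\smallskip\noindent\emph{Step 2: removal of short boundary curves.}
Let $m=3$, and let $\gamma$ be a component of $\partial E$ of length $\ell\le1$ on level $T$. The geodesic cone over $\gamma$ from one of its points has area at most $\ell^2/4\le\ell$ and lies in $\{t\ge T-1\}$. Its radial projection to level $T-1$ is a singular disc bounding the Jordan curve $\gamma$. It therefore covers one of the two complementary discs, say $\Delta_\gamma$. So $|\Delta_\gamma|_{T-1}\le\ell$, and \eqref{eq:theta} gives $\int_{\Delta_\gamma\times[0,T-1]}D\le\ell$.

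Let $E'$ be the sum modulo $2$ of $E$ and all the discs $\Delta_\gamma$. Its boundary consists of the components of $\partial E$ longer than $1$. For $m=2$ put $E'=E$. In both cases the number $b$ of components of $\partial E'$ is at most $\eta\mathfrak a$, and so is the measure of $\partial E'$ on each level $t\le T$. Moreover,
\begin{equation}\label{eq:Eprime}
 |E'|_0\ge(e^{-(m-1)T}-2\eta)\mathfrak a,\qquad
 \int_{E'\times[0,T-1]}D\le2\eta\mathfrak a .
\end{equation}

\smallskip\noindent\emph{Step 3: the scalar curvature.}
Apply \eqref{eq:radial} to the product of $\mathbf 1_{E'}$ and a cutoff in $t$. This gives
\[
 \int_{E'\times[1,T-2]}(D+\rho+q)\le6\eta\mathfrak a .
\]
Choose $t_0\in[1,2]$ such that the integral of $D+q$ over $E'$ on level $t_0$ is at most $6\eta\mathfrak a$. Let $(E')^v$ denote the inner parallel sets for the metric of level $t_0$. We claim that
\begin{equation}\label{eq:sigma}
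 \int_{(E')^1\times[t_0,t_0+2R]}\sigma\le C\eta\mathfrak a .
\end{equation}
For $m=2$ this holds because $\sigma=2\rho$. For $m=3$, the Gauss curvature of a level is $K=D+\frac12q-\kappa$. Hence $K^+\le D+q$ and $\kappa\le D+q+K^-$. The level metrics increase with $t$, so $(E')^1$ lies in the corresponding inner parallel set of each later level. Integrating \eqref{eq:FH2} in $t$ proves \eqref{eq:sigma}.

\smallskip\noindent\emph{Step 4: counting balls.}
On level $t_0$, choose a maximal $2R$-separated set $y_1,\dots,y_n$ in $(E')^{R+1}$ for the intrinsic distance. The open intrinsic $R$-discs $\Delta_i$ about these points are disjoint and lie in $(E')^1$. Inward radial projection does not increase length. So the ball of radius $R$ in $X$ about $(y_i,t_0+R)$ lies in $\Delta_i\times[t_0,t_0+2R]$. By \eqref{eq:sigma},
\[
 n\,\cE(R)\le C\eta\mathfrak a .
\]

Every point of $E'$ is within distance $2R+1$ of $\partial E'\cup\{y_1,\dots,y_n\}$. For $m=3$, remove tiny discs about the $y_i$ from $E'$, apply \eqref{eq:FH1}, and let their radii tend to zero. This gives $|E'|_{t_0}\le C(\eta\mathfrak a+n)$. For $m=2$ the same bound is immediate. With \eqref{eq:Eprime} we obtain
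\[
 e^{-(m-1)T}\le C\eta\bigl(1+\cE(R)^{-1}\bigr).
\]
Since $\eta=C\sqrt\varepsilon$, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). If $m\le3$, Proposition~\ref{prop:low} gives (iii). If the curvature is bounded below, the supremum in Proposition~\ref{prop:pinched} is finite, and letting $T\to\infty$ gives (iii). By Lemma~\ref{lem:volume}, (iii) implies (iv), and (iv) implies (ii) for every $p$. By \eqref{eq:yau}, condition (ii) for one $p$ implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $X=\widetilde M$ and $R=d+2$. Every ball of radius $R$ in $X$ projects onto $M$, and it contains a deck translate of every ball of radius $2$. Therefore
\[
 \int_M\sigma\le\cE(R),\qquad \sup_z\int_{B(z,2)}\sigma\le\cE(R).
\]
Choose $T$ in Proposition~\ref{prop:pinched} so that $Ce^{-T}\le1/2$. Then $\cE(R)\le2C'(\hiso(X)-(m-1))$.
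\end{proof}

\section{Almost monotone deformations and doubling}\label{sec:doubling}

\subsection{Two curvature formulas}

Consider a metric $dt^2+g_t$, with $\nu=\partial_t$ and shape operator $\cS=\frac12g_t^{-1}\partial_tg_t$. For orthonormal $e_1,e_2$ tangent to a level, the Gauss, Riccati and Codazzi equations give
\begin{equation}\label{eq:curv}
\begin{aligned}
 \sec(e_1,e_2)&=\sec_{g_t}(e_1,e_2)-\langle\cS e_1,e_1\rangle\langle\cS e_2,e_2\rangle+\langle\cS e_1,e_2\rangle^2,\\
 \sec(e_1,\nu)&=-\langle(\partial_t\cS+\cS^2)e_1,e_1\rangle,\\
 R(e_1,e_2,\nu,e_1)&=\pm\langle(\nabla_{e_1}\cS)e_2-(\nabla_{e_2}\cS)e_1,e_1\rangle .
\end{aligned}
\end{equation}
We call these the tangential, radial and mixed terms. Every plane is spanned by some $e_1$ and $\cos\alpha\,e_2+\sin\alpha\,\nu$. Its curvature is the sum of the three terms with weights $\cos^2\alpha$, $\sin^2\alpha$ and $2\sin\alpha\cos\alpha$.

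Next consider a metric $g_Y+\Phi(y,\theta)^2d\theta^2$. The slices $\theta=\mathrm{const}$ are totally geodesic, so the mixed term vanishes, and the radial term is $-\nabla_Y^2\Phi(e_1,e_1)/\Phi$. Hence, for $C\ge0$,
\begin{equation}\label{eq:slab}
 \sec_{g_Y}\le0\ \text{ and }\ \nabla^2_Y\Phi\ge-C\Phi\,g_Y\quad\Longrightarrow\quad\sec\le C .
\end{equation}

\subsection{The doubling lemma}

Fix $\omega\ge1$. Let $C_*\ge1$ be an absolute constant, to be chosen in the proof of Lemma~\ref{lem:double}. It is essential that $C_*$ does not depend on $\omega$.

\begin{definition}
A \emph{deformation} is a smooth family $g_s$, $0\le s\le1$, of complete metrics on $\Hh^2(-\omega^2)\times\R$ with the following properties. It is constant near $s=0$ and $s=1$, it satisfies $\sec_{g_s}\le C_*$, and the tensors $\partial_sg_s$, $\partial_s^2g_s$, $\nabla\partial_sg_s$ are uniformly bounded with respect to $g_s$.

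Its \emph{loss} is at most $\eta$ if $\partial_sg_s\ge-\mu(s)g_s$ for a smooth $\mu\ge0$ that vanishes near $0$ and $1$ and has $\int_0^1\mu\le\eta$.

A complete surface $Y$ is \emph{attainable} if, for every $\eta>0$, there is a deformation of loss at most $\eta$ that starts at the product metric and whose final metric contains a closed subset isometric to a Riemannian product $Y\times[-w,w]$, $w>0$.
\end{definition}

Deformations can be concatenated, and the losses add. We tacitly reparametrize paths to be constant near their ends. If $\sec_Y\le0$, the width $w$ can be made as large as we please with no further loss. To do so, replace $d\theta^2$ on $Y\times[-w,w]$ by $(1+s\chi(\theta))^2d\theta^2$, where $\chi\ge0$ is a large bump function.

\begin{lemma}\label{lem:double}
Let $Y$ be an attainable surface of constant curvature $-\omega^2$. Let $F\subset Y$ be a closed domain whose boundary $c$ is a disjoint union of complete geodesics. Suppose that the normal exponential map embeds $c\times[0,2)$ in $F$. Then the double $\widehat F$ of $F$ along $c$ is attainable.
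\end{lemma}

\begin{proof}
We rotate $F$ about $c$ to get a model containing $\widehat F$. We flatten the model on one side of $\widehat F$, and then insert that side into the product $Y\times[-1,1]$.

\smallskip\noindent\emph{Step 1: the model.}
Let $x=\dist(\cdot,c)$ on $F$. Where $x<2$, the metric is $dx^2+\cosh^2(\omega x)\,d\phi^2$, and $x$ is smooth and convex. Fix a smooth nondecreasing function $f$ with $f(x)=x$ for $x\le1/2$ and $f$ constant for $x\ge1$. There is an absolute constant $C_0$ with $f''\ge-C_0f$. Viewing $f$ as a function on $F$, we get
\begin{equation}\label{eq:f}
 \nabla_Y^2f\ge-C_0f\,g_Y .
\end{equation}
Let $\cN$ be $F\times\R/2\pi\mathbb Z$ with the metric $g_Y+f^2d\alpha^2$, the circles over $c$ being collapsed to points. Near this axis, $(x,\alpha)$ are Euclidean polar coordinates and $\cosh^2(\omega x)$ is a smooth function on the disc. So $\cN$ is smooth, and $\sec_\cN\le C_0$ by \eqref{eq:slab}.

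The fixed set of the isometry $\alpha\mapsto\pi-\alpha$ is the union of the two pages $\alpha=\pm\pi/2$. It is a totally geodesic copy of $\widehat F$, whose metric we denote by $\gamma$. The model is invariant under translation in $\phi$ where $x<2$, and it is a Riemannian product where $x\ge1$. Hence $\widehat F$ has a tubular neighborhood of uniform width, on which the metric is
\[
 d\tau^2+\gamma+\tau^2Q_\tau .
\]
The tensors $Q_\tau$ and their derivatives are bounded in terms of $\omega$. We take $\tau>0$ on the side $|\alpha|<\pi/2$. The radial term in \eqref{eq:curv} shows that $Q_0\ge-C_0\gamma$.

\smallskip\noindent\emph{Step 2: flattening.}
Choose $\delta\in(0,1)$ with $\delta|Q_0|\le1$ everywhere. There is a smooth function $h$ on $[0,1]$ that equals $\tau^2/2$ near both endpoints, vanishes on $[1/8,1/4]$, and satisfies
\[
 -\delta\le h''\le C_1
\]
for an absolute constant $C_1\ge2$. On $[1/4,1]$ take a fixed convex function. On $[0,1/8]$ take $\chi\tau^2/2$, where $\chi$ is a logarithmic cutoff from $1$ to $0$ with $|\tau\chi'|,|\tau^2\chi''|\le\delta/3$. Choose $\tau_*>0$ so that $h=\tau^2/2$ on $[0,2\tau_*]$.

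For small $\lambda>0$ define, on $\cT=\{\lambda\tau_*\le\tau\le\lambda\}\subset\cN$,
\[
 G_s=d\tau^2+\gamma+2h_s(\tau)Q_\tau,\qquad
 h_s(\tau)=(1-s)\frac{\tau^2}2+s\lambda^2h(\tau/\lambda).
\]
This agrees with the metric of $\cN$ for $s=0$, and for all $s$ near $\partial\cT$. We have $h_s=O(\lambda^2)$, $h_s'=O(\lambda)$ and $-\delta\le h_s''\le C_1$. Here the implied constants depend only on $\omega$.

By \eqref{eq:curv}, the tangential term is $-\omega^2+O(\lambda)$, the mixed term is $O(\lambda)$, and the radial term is $-h_s''Q_0(e_1,e_1)+O(\lambda)$. The quantity $-h_s''Q_0(e_1,e_1)$ is at most $C_0C_1$ where $h_s''\ge0$, and at most $1$ elsewhere. So for small $\lambda$,
\[
 \sec_{G_s}\le C_*:=C_0C_1+2 .
\]
The loss of $G_s$ is $O(\lambda^2)$. For $s=1$, the region $\lambda/8\le\tau\le\lambda/4$ is the product of $\widehat F$ and an interval.

\smallskip\noindent\emph{Step 3: insertion.}
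Start from a deformation of small loss whose final metric contains $Y\times[-1,1]$. Fix $\beta\ge\max\{4,2/(\lambda\tau_*)\}$. The axis of $\cN$ lies in $\widehat F$, and $x$ is the distance to the axis. Therefore
\[
 \cT\subset\cN_\beta:=\{x\ge2/\beta,\ |\alpha|\le\pi/2\}.
\]
Let $u$ be a smooth convex function with $u(y)=1$ for $y\le1/2$ and $u(y)=y$ for $y\ge2$. Then $u\ge1$ and $0\le yu'(y)\le u(y)$ for $y\ge0$. Let $\chi\colon(-1,1)\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1/2,1/2]$. On $Y\times[-1,1]$ use the metrics $g_Y+\Phi_s^2d\theta^2$, where
\[
 \Phi_s=1-s\chi(\theta)+s\chi(\theta)\,u(\beta f)\ \text{ over }F,\qquad
 \Phi_s=1\ \text{ over }Y\setminus F .
\]
They are smooth and nondecreasing in $s$. By \eqref{eq:f},
\[
 \nabla_Y^2\Phi_s\ge-s\chi\,C_0\,\beta f\,u'(\beta f)\,g_Y\ge-C_0\Phi_s\,g_Y .
\]
So their curvature is at most $C_0$, by \eqref{eq:slab}.

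For $s=1$, $x\ge2/\beta$ and $|\theta|\le1/2$, the metric is $g_Y+f^2d(\beta\theta)^2$. Thus $\alpha=\beta\theta$ embeds $\cN_\beta$, and with it $\cT$, isometrically as a closed subset. Now perform Step~2 on this copy of $\cT$.

Both modifications extend by the unchanged metric. They have bounded derivatives, because they are translation invariant along $c$ and independent of the point of $F$ away from a collar of $c$. The additional loss is $O(\lambda^2)$, which is as small as we wish.
\end{proof}

\subsection{Iterated doubles}

\begin{proposition}\label{prop:surface}
For every $\omega\ge1$ there are an attainable surface $Y$ of curvature $-\omega^2$ and a compactly supported Lipschitz function $\xi\ge0$ on $Y$, not identically zero, such that
\[
 \int_Y|\nabla\xi|^p\le\int_Y\xi^p\qquad\text{for all }p\ge1 .
\]
\end{proposition}

\begin{proof}
The plane $\Hh^2(-\omega^2)$ is attainable. Choose in it a domain bounded by three geodesics at mutual distance $5$. Its double $Y_1$ is attainable by Lemma~\ref{lem:double}. It consists of three funnels and a pair of pants $P_1$, whose boundary geodesics have length $10$. The surface $P_1$ is a union of two convex hexagons, glued along three seams at mutual distance $5$.

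We construct attainable surfaces $Y_k$. Each consists of funnels and a compact core $P_k$, glued from $2^{k-1}$ copies of $P_1$ along boundary curves. Call a geodesic arc \emph{proper} if its ends lie on the boundary but it is not contained in the boundary. We maintain the following property:
\begin{equation}\label{eq:star}
 \text{a proper arc in $P_k$ from a boundary curve to itself is longer than $4$.}
\end{equation}
A closed geodesic in $P_1$ passes at least twice from one seam to another, so it has length at least $10$. A proper arc from a boundary curve to itself, closed up by a boundary arc of length at most $5$, is a noncontractible loop. This proves \eqref{eq:star} for $k=1$.

Let $n_k$ be the number of boundary curves of $P_k$. The lengths of proper arcs in $P_1$ have a positive lower bound. So a proper arc of length at most $4$ in $P_k$ crosses a bounded number of copies of $P_1$. Hence each boundary curve is within distance $4$ of at most $J$ others, where $J$ depends on $\omega$ but not on $k$.

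If $n_k=0$, stop. Otherwise choose a union $c$ of at least $n_k/(J+1)$ boundary curves at mutual distance greater than $4$. Let $F$ be $Y_k$ without the open funnels attached to $c$. By \eqref{eq:star}, every proper arc in $F$ from $c$ to $c$ is longer than $4$. So $c$ has an embedded collar of width $2$, and $Y_{k+1}=\widehat F$ is attainable. Its core $P_{k+1}$ is the double of $P_k$ along $c$. Property \eqref{eq:star} persists, because an arc that leaves a copy of $P_k$ and returns contains a proper arc from $c$ to $c$. Finally,
\[
 \area(P_{k+1})=2\area(P_k),\qquad n_{k+1}\le2\Bigl(1-\frac1{J+1}\Bigr)n_k .
\]

Thus $10n_k\,\omega^{-1}\sinh\omega\le\area(P_k)$ for some $k$. The left side is the area of the part of the funnels within distance $1$ of $P_k$. Take $Y=Y_k$ and $\xi=\max\{0,1-\dist(\cdot,P_k)\}$.
\end{proof}

\section{Failure of rigidity in dimensions at least four}\label{sec:example}

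Fix $m\ge4$ and $\Lambda>m(m-1)$.

\subsection{From a monotone family to a cone}

\begin{lemma}\label{lem:cone}
Let $g_s$, $0\le s\le1$, be a smooth family of complete metrics on a simply connected manifold $\Sigma^{m-1}$, constant near $s=0,1$. Assume that $\partial_sg_s$, $\partial_s^2g_s$, $\nabla\partial_sg_s$ are uniformly bounded, and that
\[
 \partial_sg_s\ge0,\qquad\sec_{g_s}\le1,\qquad\sec_{g_0}\le0 .
\]
Then $\R\times\Sigma$ has a Cartan--Hadamard metric $G=dt^2+a(t)^2g_{s(t)}$ with $\sec\le-1$ and the following properties. The function $a$ is increasing, and the function $t$ is convex. For some $t_1\in(0,1)$ and $b\in[1,7]$,
\[
 G=dt^2+b^2\sinh^2t\ g_1\quad\text{for }t\ge t_1,
\]
and $\Scal<-\Lambda$ wherever $a(t)\le2a(t_1)$.
\end{lemma}

\begin{proof}
On the band $1\le t\le e^{1/\varepsilon}$ put $a=2t^{1+\varepsilon}$ and $s=\varepsilon\log t$. With $E=g_s^{-1}\partial_sg_s\ge0$, we have
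\[
 \cS=\frac{1+\varepsilon}tI+\frac\varepsilon{2t}E,\qquad
 \partial_t\cS+\cS^2=\frac{\varepsilon(1+\varepsilon)I+\varepsilon(\frac12+\varepsilon)E+O(\varepsilon^2)}{t^2}.
\]
For small $\varepsilon$, the radial term in \eqref{eq:curv} is at most $-\varepsilon/(2t^2)$. The tangential term is at most $a^{-2}-t^{-2}\le-3/(4t^2)$, and the mixed term is $O(\varepsilon/t^2)$. The square of the mixed term is of smaller order than the product of the other two. So $\sec\le-\varepsilon/(4t^2)$ for small $\varepsilon$. Also $2\le a'\le6$ on the band.

Multiply this metric by a very small constant and rescale $t$ accordingly. This does not change $a'$. It makes $a$ as small as we wish and gives $\sec\le-2\Lambda$ on the band. Near both ends of the band the metric is a warped product.

At the left end, $k=a'/a$ satisfies $k'<0$ and $k'+k^2\ge2\Lambda$. Extend $k$ to the left as a nonincreasing function that is eventually constant and has $k'+k^2>\Lambda$. Use the fiber metric $g_0$ there. Since $\sec_{g_0}\le0$, this region has $\sec<-\Lambda$.

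To the right use $g_1$, and continue $a$ so that the ratio $a''/a\ge1$ drops to the constant $1$ within a very short interval, ending at $t_1$. The quantity $(a')^2-a^2$ is nondecreasing, and it stays in $[3,49]$ if the interval is short. After a translation of $t$, we thus have $a=b\sinh t$ for $t\ge t_1$, with $b^2\in[3,49]$ and $t_1$ small. To the right of the band, the radial term is at most $-1$ and the mixed term vanishes. The tangential term is at most
\[
 \frac{1-(a')^2}{a^2}\le-1-\frac2{a^2}.
\]
As $a(t_1)$ can be made arbitrarily small, the bound on $\Scal$ follows. The metric is complete, and $t$ is convex because $\cS>0$.
\end{proof}

\subsection{Almost extremal convex sets}

\begin{proposition}\label{prop:block}
For each integer $j\ge3$ there is a compact convex set $W_j$ in a Cartan--Hadamard $m$-manifold with $\sec\le-1$, such that $\Scal<-\Lambda$ on $W_j$ and the following holds. For every $p\ge1$ there are nonzero Lipschitz functions $u_j$ supported in $W_j$ with
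\[
 \limsup_{j\to\infty}\frac{\|\nabla u_j\|_p}{\|u_j\|_p}\le\frac{m-1}p .
\]
\end{proposition}

\begin{proof}
Choose $\omega$ with $\omega^2>eC_*\Lambda(7\sinh j)^2$, and take $Y$ and $\xi$ from Proposition~\ref{prop:surface}. Take a deformation of loss at most $1$ whose final metric contains $Y\times[-10,10]$. Multiply its metric at time $s$ by $C_*\exp\int_0^s\mu$, and take the product with $\R^{m-4}$. The resulting family $(\Sigma,g_s)$ satisfies the hypotheses of Lemma~\ref{lem:cone}.

The space $(\Sigma,g_1)$ contains a closed product region
\[
 \Pi=Y'\times[-10,10]\times\R^{m-4},
\]
where $Y'$ is $Y$ with its metric multiplied by a constant in $[1,eC_*]$. So $Y'$ has curvature less than $-\Lambda(7\sinh j)^2$, and $\|\nabla\xi\|_p\le\|\xi\|_p$ still holds on $Y'$. Let $G$ be the metric given by Lemma~\ref{lem:cone}.

Let $\theta$ be the coordinate in $[-10,10]$. Choose a smooth function $\vartheta(\theta)\in[0,1]$ with $\vartheta=0$ for $|\theta|\le1$, $\vartheta=1$ for $|\theta|\ge9$, and $\vartheta''\ge-\vartheta$. Extend it by $1$ to $\Sigma\setminus\Pi$. For $t\ge t_1$ we have $a'\ge1$, and therefore
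\[
 \nabla_G^2(a\vartheta)=a''\vartheta\,dt^2+a\bigl(\nabla^2_{g_1}\vartheta+(a')^2\vartheta\,g_1\bigr)\ge0 .
\]
The function $\max\{a\vartheta,\frac32a(t_1)\}$ is constant on a neighborhood of $\{t\le t_1\}$, so it is convex on all of $\R\times\Sigma$. Hence
\[
 W=\{t\le j\}\cap\{a\vartheta\le2a(t_1)\}
\]
is closed and convex. A point of $W$ either has $a\le2a(t_1)$ or lies in $[t_1,j]\times\Pi$. In the second case the plane tangent to $Y'$ has curvature less than $-\Lambda$, because $a\le7\sinh j$. So $\Scal<-\Lambda$ on $W$.

Let $\Xi$ be the product of $\xi$ and a fixed bump function on $(-1,1)\times\R^{m-4}$. Then $\|\nabla\Xi\|_p\le C(m,p)\|\Xi\|_p$ with respect to $g_1$. Fix a nonzero bump function $\chi$ supported in $(1/2,1)$, and put
\[
 u_j=e^{-(m-1)t/p}\chi(t/j)\,\Xi .
\]
These functions are supported in a compact subset of $W$ that does not depend on $p$. Let $W_j$ be the intersection of $W$ with a closed ball containing this subset. The volume element is $(b\sinh t)^{m-1}dt\,dV_{g_1}$, and $e^{-t}\sinh t$ lies between two positive absolute constants for $t\ge1$. The triangle inequality gives
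\[
 \frac{\|\nabla u_j\|_p}{\|u_j\|_p}\le\frac{m-1}p+\frac{C(m,p)}j+\frac{C(m,p)}{\sinh(j/2)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $H=\Hh^m(-\Lambda-1)$. By Lemma~\ref{lem:extension}, each $W_j$ lies in a Riemannian $m$-disc $B_j$ with $\sec\le-1$ and $\Scal\le-\Lambda$. Near its boundary, $B_j$ is isometric to a geodesic ball of $H$ near its boundary. Choose a locally finite family of balls in $H$ with these radii, at mutual distance at least $1$. Replace them by the discs $B_j$.

The resulting manifold $X$ is smooth and simply connected. It is complete, because a path of finite length meets only finitely many $B_j$. It has $\sec\le-1$ and $\Scal\le-\Lambda$. The functions $u_j$ and \eqref{eq:yau} give $\lambda_{1,p}(X)=((m-1)/p)^p$ for all $p\ge1$. For $p=1$ this says $\hiso(X)=m-1$.

Finally, $\sigma\ge\Lambda-m(m-1)>0$, so (iii) fails. By Lemma~\ref{lem:volume}(a), (iv) fails too.
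\end{proof}

\appendix
\section{Extension of convex sets}\label{sec:extension}

\begin{lemma}\label{lem:extension}
Let $m\ge3$ and $\Lambda\ge1$. Let $W$ be a compact convex set in a Cartan--Hadamard $m$-manifold with $\sec\le-1$, and suppose that $\Scal<-\Lambda$ on $W$. Then a neighborhood of $W$ embeds isometrically in a Riemannian $m$-disc with $\sec\le-1$ and $\Scal\le-\Lambda$. Near its boundary this disc is isometric to a geodesic ball of $\Hh^m(-\Lambda-1)$ near its boundary.
\end{lemma}

\begin{proof}
Fix $o\in W$. For $\varepsilon>0$ the function $\dist(\cdot,W)^2+\varepsilon\,d(o,\cdot)^2$ is strictly convex. So it can be approximated uniformly on compact sets by smooth functions with positive definite Hessian (see \cite{GW}). Taking $\varepsilon$ small and a suitable sublevel set, we find a smooth convex disc $W'\subset\{\Scal<-\Lambda\}$ that contains $W$ in its interior and whose boundary has positive definite shape operator.

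On a thin outer collar of $W'$, write the metric as $d\tau^2+\gamma_\tau$ for $0\le\tau\le\tau_0$. We may assume that $\cS\ge c_0I$ with $c_0>0$, and that $\Scal<-\Lambda$ there. Replace $\gamma_\tau$ by $e^{2\varphi(\tau)}\gamma_\tau$, where $\varphi$ is convex and vanishes near $0$. The shape operator becomes $\cS+\varphi'I$. Compare the terms of \eqref{eq:curv} in corresponding orthonormal frames.
\begin{itemize}
\item The radial term decreases by at least $2c_0\varphi'+(\varphi')^2$.
\item The tangential term decreases by at least the same amount, up to an error $O(1-e^{-2\varphi})$.
\item The mixed term is multiplied by $e^{-\varphi}$.
\end{itemize}
Convexity gives $1-e^{-2\varphi}\le2\varphi\le2\tau_0\varphi'$. So if $\tau_0$ is small, independently of $\varphi$, no sectional curvature increases.

Take $\varphi'$ equal to a large constant $k$ for $\tau\ge\tau_0/2$. Extend $\gamma_\tau$ over $[\tau_0,2\tau_0]$ by a fixed smooth path that is equal to the unit round metric near $2\tau_0$. By \eqref{eq:curv}, the metric $d\tau^2+e^{2\varphi}\gamma_\tau$ has curvature $-k^2+O(k)\le-\Lambda$ on this interval when $k$ is large.

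Near $\tau=2\tau_0$ the metric is $d\tau^2+a^2g_{S^{m-1}}$ with $a=e^\varphi$. Define $v(\tau)>0$ by
\[
 (a')^2=1+v^2a^2 .
\]
For large $k$ we have $v>\sqrt{\Lambda+1}$ and $|v'|<1$ there. Continue $v$ so that $v\ge\sqrt{\Lambda+1}$ and $|v'|\le1$, and so that eventually $v=\sqrt{\Lambda+1}$. Continue $a$ by the displayed equation. The tangential curvature is $-v^2$, and the radial curvature is
\[
 -\frac{a''}a=-v^2-\frac{vv'a}{a'}\le-v^2+1\le-\Lambda .
\]
Once $v$ is constant, $a=v^{-1}\sinh(v(\tau-\tau_1))$ for some $\tau_1$. This is the metric of $\Hh^m(-\Lambda-1)$ in polar coordinates.
\end{proof}

\end{document}
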